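\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cbar}{\overline{\mathfrak{c}}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\av}{av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mdef}[thm]{Definition}
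\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{thm:module}}
\newtheorem*{introB}{Theorem \ref{thm:iso}}
\newtheorem*{introC}{Theorem \ref{thm:onto}}
\newtheorem*{introD}{Theorem \ref{thm:counter}}

\title[The $K$-theory ring of a leaf space]{The $K$-theory ring of a leaf space: computation, counterexamples and the action on the full foliation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K56, 46L80, 57R30, 58J22}

\begin{document}

\begin{abstract}
Wulff made the $K$-theory of the reduced algebra of a foliation into a module over a ring built from Roe's foliated cone, and derived an index formula for operators twisted by bundles which come from this ring. We extend both results to the full algebra and to all degrees. We then compare the ring with the $K$-theory of a classifying space of the leaf relation. The comparison map is bijective for amenable foliations, and surjective for foliations without holonomy whose leaves embed coarsely into Hilbert space. In these cases the hypothesis of the index formula becomes topological. In general the map is neither injective nor surjective.
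\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\cF)$ be a smooth foliation of a closed manifold. Modifying a proposal of Roe \cite{Roe1}, Wulff \cite{Wu1} defined a graded ring $K^*_{FJ}(M/\cF)$ as the $K$-theory of the stable Higson corona of the foliated cone. It comes with a ring homomorphism $p^*$ to $K^*(M)$. His main theorem makes $K_*(C^*_r(M,\cF))$ a module over this ring, in such a way that
\begin{equation}\label{eq:index}
\ind(\cD_F)=x\cdot\ind(\cD)\qquad\text{whenever }[F]=p^*x .
\end{equation}
Here $\cD$ is a graded longitudinally elliptic operator and $F$ is a vector bundle.

This leaves two problems. The first concerns the module: the full foliation algebra and the odd case are not covered, and the key estimate is left as a question for maximal tensor products \cite[Section 9]{Wu1}. These restrictions can all be removed.

\begin{introA}
Let $A$ be the full $C^*$-algebra of the holonomy groupoid or of the monodromy groupoid of $(M,\cF)$, or any quotient of it. Then $K_*(A)$ is a module over $K^*_{FJ}(M/\cF)$, and the analytic index satisfies
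\[\ind(p^*x\cdot\sigma)=x\cdot\ind(\sigma)\]
for all $x\in K^*_{FJ}(M/\cF)$ and $\sigma\in K^*(T^*\cF)$ of either parity.
\end{introA}

The second problem is harder and occupies most of this paper. The ring is computed in \cite{Wu1} only for fibre bundles, so it is not clear to which bundles \eqref{eq:index} applies. Let $P_d$ be the space of probability measures on $M$ whose support has leafwise diameter at most $d$, and let $B$ be the mapping telescope of $M=P_0\subset P_1\subset\cdots$. We factor $p^*$ through a ring homomorphism
\[\mu^*\colon K^*_{FJ}(M/\cF)\to K^*(B),\]
which we call co-assembly.

\begin{introB}
If $(M,\cF)$ is amenable, or if its foliated cone embeds coarsely into Hilbert space, then $\mu^*$ is an isomorphism, with arbitrary coefficients.
\end{introB}

\begin{introC}
If no leaf has holonomy and the leaves embed coarsely into Hilbert space with common control functions, then $\mu^*$ is surjective, with arbitrary coefficients.
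\end{introC}

In both cases, therefore, $[F]$ lies in the image of $p^*$ if and only if it extends to $B$. For a flow without closed orbits, $p^*$ is an isomorphism. For a foliation by hyperbolic planes, \eqref{eq:index} applies to \emph{every} vector bundle.

One would like $\mu^*$ to be an isomorphism for all foliations. This fails in both directions.

\begin{introD}
There are Riemannian foliations by surfaces, with leaves uniformly quasi-isometric to a tree or a point, with the following properties.
\begin{enumerate}
\item The first has no holonomy, and the kernel of $\mu^*$ contains an element of infinite order.
\item The second carries a vector bundle $F$ which extends to $B$, although no non-zero multiple of $[F]$ lies in the image of $p^*$.
\end{enumerate}
\end{introD}

So in Theorem \ref{thm:onto} one can neither conclude injectivity nor allow holonomy. The holonomy groupoids of the two examples are equivalent to transformation groupoids of a free group. Hence amenability cannot be weakened to the Haagerup property in Theorem \ref{thm:iso}, although that property suffices for the Baum--Connes conjecture \cite{Tu}. We do not know whether the embedding hypothesis in Theorem \ref{thm:onto} can be dropped.

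The map $\mu^*$ is modelled on the coarse co-assembly map of Emerson and Meyer \cite{EM}, whose multiplicativity is studied in \cite{Wu2}. They prove bijectivity for scalable spaces and for groups which embed coarsely into Hilbert space; see also \cite{Wi}. Theorem \ref{thm:iso} is a dual counterpart of Yu's theorem \cite{Yu}, and we use the Bott--Dirac operator as in \cite{HKT,Yu}. The link between amenability and the geometry of cones is due to Roe \cite{Roe2}, and slowly varying representatives of cohomology classes go back to \cite{CGM}. Theorem \ref{thm:onto} is in the spirit of \cite{CWY}, where local embeddings are required to agree up to isometries. We interpolate between unrelated local embeddings, using convexity much as in \cite{Hi2,STY}.

The counterexamples rest on spectral gaps, as do those of \cite{HLS} and the warped cones of \cite{KSV}, on which coarse assembly is not surjective. The mechanism in part (2) is averaging over expanding fibres which degenerate to points. It also drives the recent counterexample to the coarse Novikov conjecture \cite{OAI}, which is a union of finite graphs. We use no result from that paper.

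Throughout, $\otimes$ is the maximal tensor product, $\K$ is the algebra of compact operators on $\ell^2$, and $SD=C_0(\R)\otimes D$.

\section{Basic definitions}

We recall the ring, introduce a measure of leafwise variation, and define the space $B$.

\subsection{Leafwise variation}
Fix a Riemannian metric $g_M$ with normal component $g_N$. The \emph{foliated cone} $\cO$ is $[0,\infty)\times M$ with the metric $dt^2+g_M+t^2g_N$. For an integer $d\geq0$ let $R_d\subset M\times M$ be the set of pairs joined by a leafwise path of length at most $d$, and let $R_d[x]$ be the closed leafwise $d$-ball about $x$. For a map $f$ from $M$ to a metric space put
\[V(f)=\sup_{(x,y)\in R_1}\dist(f(x),f(y)).\]
Then $\dist(f(x),f(y))\leq dV(f)$ on $R_d$.

\begin{lem}\label{lem:compact}
The set $R_d$ is compact. For every neighbourhood $E$ of $R_d$ there is $t_0$ such that $(x,y)\in E$ whenever $t\geq t_0$ and the points $(t,x),(t',y)$ have distance at most $d$ in $\cO$.
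\end{lem}

\begin{proof}
Take paths in $\cO$ of length at most $d+1/n$ which start at heights tending to infinity. Their projections to $M$ have length at most $d+1/n$, and their normal lengths tend to zero. A subsequence converges uniformly to a path of length at most $d$ whose transverse coordinate in any foliation chart is locally constant. This proves the second claim. The same argument with leafwise paths proves the first.
\end{proof}

\subsection{The ring}
For a $C^*$-algebra $D$ let $\cbar(D)$ be the algebra of bounded continuous functions $g\colon\cO\to D\otimes\K$ of \emph{vanishing variation}. This means that for each $R$ the oscillation of $g$ on $R$-balls tends to zero at infinity. We write $g_t=g(t,\cdot)$ and note that $V(g_t)\to0$. By \cite[Sections 4, 5]{Wu1},
\[K^{-*}_{FJ}(M/\cF,D)=K_*(\cbar(D)).\]
For $D=\C$ the product is induced by the pointwise tensor product, and $p^*$ is induced by $g\mapsto g_0$.

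\begin{lem}\label{lem:hi}
The functor $D\mapsto K_*(\cbar(D))$ is homotopy invariant, and the inclusion $S\cbar(D)\to\cbar(SD)$ is an isomorphism on $K$-theory. The group $K_1(\cbar(D))$ is the set of unitaries in $1+\cbar(D)$, modulo the homotopies given by unitaries in $1+\cbar(D[0,1])$.
\end{lem}

\begin{proof}
The functor $\cbar$ preserves extensions with a completely positive section, because the section can be applied pointwise. Conjugation by an isometry of $\ell^2$ acts trivially on $K_*(\cbar(D))$. So our functor is split exact and stable, and all such functors are homotopy invariant by Higson's theorem \cite[Theorem 3.2.2]{Hi1}. The second claim follows by comparing the cone extensions of $D$ and $\cbar(D)$. For the third, absorb matrices into $\K$ and use that any two isometries of $\ell^2$ are joined by a strongly continuous path of isometries.
\end{proof}

\subsection{The classifying space}
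A set $N\subset M$ is \emph{$E$-small} if $N\times N\subset E$. Give the space $\Prob(M)$ of probability measures the weak-$*$ topology. For closed $E\subset M\times M$, the measures with $E$-small support form a compact set $P_E$. Write $P_d=P_{R_d}$, so that $P_0=M$. Then $P_d$ is the intersection of the $P_E$ over the closed neighbourhoods $E$ of $R_d$.

\begin{mdef}
The \emph{classifying space of the leaf relation} is the telescope
\[B=\bigcup_{n\geq0}P_n\times[n,\infty)\subset\Prob(M)\times[0,\infty).\]
We identify $M$ with $P_0\times\{0\}$.
\end{mdef}

We use representable $K$-theory \cite{Ph}. Thus $K^{1-i}(X;D)=[X,\U_{S^iD}]$, where $\U_D$ is the group of unitaries in $1+D\otimes\K$. Call $a$ \emph{nearly unitary} if it is a contraction and $\|1-a^*a\|,\|1-aa^*\|<1/100$. Such an element lies within $1/100$ of its unitary part, and maps into the nearly unitary elements of $1+D\otimes\K$ also represent classes in $K^1(X;D)$.

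\section{The co-assembly map}

In this section we define $\mu^*$ and reduce its study to a comparison of two towers.

For $\nu\in P_n$ and $g,h\in\cbar(D)$ we have
\begin{equation}\label{eq:mult}
\Bigl\|\int g_th_t\,d\nu-\int g_t\,d\nu\int h_t\,d\nu\Bigr\|\leq n\|g\|V(h_t).
\end{equation}
Let $h^1,h^2,\dots$ be dense in a separable subalgebra of $\cbar(D)$. Choose a continuous increasing function $\rho$ with $nV(h^j_t)\leq1/n$ for $j\leq n$ and $t\geq\rho(n)$. By \eqref{eq:mult}, the maps
\[\Phi_\tau(g)(\nu,t)=\int g_{\rho(t)+\tau}\,d\nu,\qquad\tau\to\infty,\]
form an asymptotic morphism from this subalgebra to $C_b(B,D\otimes\K)$. The induced map to $K^{-*}(B;D)$ does not depend on $\rho$, since two choices can be interpolated linearly.

\begin{mdef}
The \emph{co-assembly map} $\mu^*\colon K^*_{FJ}(M/\cF,D)\to K^*(B;D)$ is the limit of these maps over all separable subalgebras.
\end{mdef}

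It is compatible with the suspension isomorphism of Lemma \ref{lem:hi}. Inequality \eqref{eq:mult}, applied to $g\otimes h$, shows that it is multiplicative. Its restriction to $M$ is $p^*$.

Now put
\[\cV_\eps(D)=\{v\in C(M,\U_D):V(v)<\eps\},\qquad\Pi_\eps(D)=\pi_0\cV_\eps(D),\qquad\eps_n=\frac{10^{-3}}{n+1}.\]
For $v\in\cV_{\eps_n}(D)$ and $\nu\in P_n$ the element $\int v\,d\nu$ is nearly unitary. Its unitary part defines a map of towers $\cV_{\eps_n}(D)\to C(P_n,\U_D)$, and hence maps $\mu_n\colon\Pi_{\eps_n}(D)\to K^1(P_n;D)$.

\begin{lem}\label{lem:holim}
The set $K_1(\cbar(D))$ is $\pi_0$ of the homotopy limit of the tower $\cV_{\eps_n}(D)$, and $\mu^*$ is induced by the above map of towers.
\end{lem}

\begin{proof}
Consider continuous paths $(u_t)_{t\geq0}$ in $C(M,\U_D)$ of three kinds:
\begin{enumerate}
\item[(a)] those of vanishing variation on $\cO$;
\item[(b)] those with $V(u_t)\to0$;
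\item[(c)] those with $V(u_t)<\eps_n$ for all $n$ and $t\geq n$.
\end{enumerate}
A homotopy is a path of the same kind over $D[0,1]$. Kind (a) gives $K_1(\cbar(D))$ by Lemma \ref{lem:hi}, and kind (c) is the homotopy limit. Both are contained in kind (b).

A path $u$ of kind (b) becomes one of kind (c) on replacing $t$ by a fast growing function $\rho(t)\geq t$. It becomes one of kind (a) for a slow $\rho$, chosen as follows. By Lemma \ref{lem:compact} and uniform continuity there are $t_n$ such that
\[\|u_s(x)-u_s(y)\|\leq jV(u_s)+1/n\]
whenever $s\leq n+2$, $j\leq n$, $t\geq t_n$ and $\dist((t,x),(t',y))\leq j$. Take $\rho$ non-decreasing, unbounded and $1$-Lipschitz, with $\rho(0)=0$ and $\rho(t_n)\leq n$, and so flat that $\sup_{|t-t'|\leq1}\|u_{\rho(t)}-u_{\rho(t')}\|\to0$. Then $u\circ\rho$ has vanishing variation.

In both cases $u_{(1-r)t+r\rho(t)}$ is a homotopy of kind (b). It is of kind (c), respectively (a), if $u$ is. For (a) this holds because the maps $(t,x)\mapsto((1-r)t+r\rho(t),x)$ are $1$-Lipschitz and uniformly proper. Applying all this to $D$ and $D[0,1]$ shows that the three kinds have the same homotopy classes.

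Finally, $C(B,\U_D)$ is the homotopy limit of the $C(P_n,\U_D)$, and $\mu^*$ is by definition computed by speeding up and integrating.
\end{proof}

\begin{prop}\label{prop:criterion}
Consider the following conditions, for all $D$.
\begin{enumerate}
\item The map $\varprojlim\mu_n$ is onto, and for each $n$ there is $d\geq n$ such that the image of $K^1(P_d;D)\to K^1(P_n;D)$ lies in the image of $\mu_n$.
\item For each $n$ there is $n'\geq n$ such that every class killed by $\mu_{n'}$ becomes trivial in $\Pi_{\eps_n}(D)$.
\end{enumerate}
If (1) holds, then $\mu^*$ is surjective in all degrees and for all coefficients. If both hold, it is bijective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:hi} and Bott periodicity it suffices to treat $K_1$ with coefficients of the form $S^2D$. Since $\pi_i\cV_\eps(D)=\Pi_\eps(S^iD)$, Lemma \ref{lem:holim} and the Milnor sequence \cite[IX.3]{BK} give an exact sequence of abelian groups
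\[0\to{\varprojlim}^1\,\Pi_{\eps_n}(S^3D)\to K_1(\cbar(S^2D))\to\varprojlim\Pi_{\eps_n}(S^2D)\to0 .\]
It maps to the Milnor sequence of $K^1(B;S^2D)$. Under (1) the tower of cokernels of the $\mu_n$ is pro-zero, so the map on $\varprojlim^1$ is onto, and hence so is $\mu^*$. Under (2) the tower of kernels is pro-zero as well, so both outer maps are bijective.
\end{proof}

\section{Bott--Dirac cycles}

Our tool for producing unitaries of small variation is an index map whose Lipschitz constant does not depend on the dimension. Let $C_u(\R^k)$ denote the bounded uniformly continuous functions.

\begin{mdef}
A \emph{cycle} on $\R^k$ is a pair $c=(s,a)$ such that
\begin{itemize}
\item $s\colon\R^k\to\R^k$ differs from the identity by a bounded uniformly continuous map;
\item $a$ is a contraction in $1+C_u(\R^k)\otimes D\otimes\K$;
\item $a(w)$ is nearly unitary whenever $|s(w)|\leq1$.
\end{itemize}
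The distance between two cycles is $\max(\|s-s'\|_\infty,\|a-a'\|)$.
\end{mdef}

Let $\mathcal H_k=L^2(\R^k,\Lambda^*\C^k)$, with grading $\gamma$ and de Rham operator $\mathsf D$. For $0<\hbar\leq1$ put
\[T=T_\hbar(s)=\hbar\mathsf D+s\wedge{}+\iota_s .\]
We recall the standard facts about this operator \cite{HKT}. It is odd and self-adjoint, has compact resolvent, and is continuous in $\hbar$ in the norm resolvent sense. If $s$ is smooth with bounded derivative, then $T^2=\hbar^2\mathsf D^2+|s|^2+O(\hbar)$, with a bounded error term. The kernel of $T_\hbar(\id)$ is spanned by a Gaussian $0$-form, and $T_\hbar(\id)^2\geq2\hbar$ on its complement.

Fix a smooth odd function $\chi$ with $\chi=1$ on $[1/2,\infty)$. Define the projections
\[e=\tfrac12\bigl(1+\gamma\cos\pi\chi(T)+\sin\pi\chi(T)\bigr),\qquad e_0=\tfrac12(1-\gamma).\]
Their difference is $\Theta=e-e_0=\gamma f_0(T)+f_1(T)$, where $f_0,f_1$ are fixed smooth functions supported in $[-1/2,1/2]$. In particular $\Theta$ is compact. Put
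\[W_\hbar(c)=1+(a-1)\Theta(1-e_0)-(a^*-1)\Theta e_0\ \in\ 1+D\otimes\K\otimes\K(\mathcal H_k).\]
We embed $\K\otimes\K(\mathcal H_k)$ into $\K$ by an isometry. Different choices are homotopic through embeddings of the same kind, so they do not affect the classes defined below.

\begin{prop}\label{prop:ind}
There is a universal constant $C\geq1$ with the following property. Let $(c_x)_{x\in X}$ be a continuous family of cycles over a compact space. For small $\hbar$ all $W_\hbar(c_x)$ are invertible, their unitary parts $I_\hbar(c_x)$ are continuous in $(\hbar,x)$, and
\[\|I_\hbar(c_x)-I_\hbar(c_y)\|\leq\tfrac C2\dist(c_x,c_y).\]
\end{prop}

\begin{proof}
For $f\in C_c^\infty(\R)$, Fourier inversion and Duhamel's formula give
\[\|f(T)-f(T')\|\leq L_f\|T-T'\|,\qquad\|[f(T),b]\|\leq L_f\|[T,b]\|,\]
with $L_f$ depending only on $f$. Since $\|T_\hbar(s)-T_\hbar(s')\|=\|s-s'\|_\infty$, both $\Theta$ and $W_\hbar$ are Lipschitz in the cycle, with universal constants. Taking the unitary part is Lipschitz on elements $W$ with $\|1-W^*W\|,\|1-WW^*\|\leq1/10$. By compactness it therefore suffices to show, for a single cycle, that the upper limit of these two norms as $\hbar\to0$ is at most $1/20$.

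If $b$ is a smooth bounded function with bounded gradient, then $[T,b]=O(\hbar)$. Such functions are dense in $C_u(\R^k)$, so $[\Theta,a]\to0$.

Choose a smooth $h\colon\R^k\to[0,1]$ with $h=0$ where $|s|\leq0.9$ and $h=1$ where $|s|\geq1$. We claim that $\|h\Theta\|\to0$. By the Lipschitz estimate we may replace $s$ by an arbitrarily close smooth map with bounded derivative, for which $|s|\geq0.8$ on $\supp h$. Then $\|Th\Theta\|\geq(0.8-o(1))\|h\Theta\|$. Take $f\in C_c^\infty(\R)$ with $f(x)=x$ on $[-1/2,1/2]$ and $|f|\leq0.6$. Since $T\Theta=f(T)\Theta$,
\[Th\Theta=hf(T)\Theta+O(\hbar)=f(T)h\Theta+O(\hbar).\]
Thus $(0.8-o(1))\|h\Theta\|\leq0.6\|h\Theta\|+O(\hbar)$, which proves the claim.

Now take a sequence $\hbar\to0$ and work with bounded sequences of operators modulo null sequences. There $a$, $a^*$ and $h$ commute with $e$ and $e_0$, and $h\Theta=0$. The element $\Theta^2$ commutes with $e$ and $e_0$, so it is a scalar in each irreducible representation of the $C^*$-algebra generated by $1,a,h,e,e_0$. If this scalar is zero, then $W=1$. Otherwise $h=0$, so $1-a^*a=(1-h)(1-a^*a)$ has norm less than $1/100$, and so does $1-aa^*$. Replacing $a$ by its unitary part $a_0$ then changes $W$ by at most $1/50$ and turns it into
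\[(a_0e+1-e)(a_0^*e_0+1-e_0),\]
which is unitary. This gives the required bound.
\end{proof}

A family $c$ over $X$ thus has an \emph{index} $\Ind(c)\in K^1(X;D)$, which is homotopy invariant. A family over $M$ with $V(c)\leq\eps$ has an index $\Ind(c)\in\Pi_{C\eps}(D)$, which is invariant under homotopies through such families. The next lemma holds for both indices.

\begin{lem}\label{lem:restrict}
Suppose that a family of cycles on $\R^k\times\R^l$ satisfies $s(w,w')=(s_0(w,w'),w')$. Then it has the same index as the family $(s_0(\cdot,0),a(\cdot,0))$ on $\R^k$. In particular, if each $a_x$ is a nearly unitary constant $u(x)$, the index is the class of $u$.
\end{lem}

\begin{proof}
Let $\varrho_t$ be the radial retraction of $\R^l$ onto the ball of radius $t$. Deform $(s_0,a)$ linearly to its composite with $\id\times\varrho_1$. This changes nothing where $|w'|\leq1$. Then let $t$ decrease from $1$ to $0$. These are homotopies of cycles which do not increase $V$. So we may assume that $s_0$ and $a$ do not depend on $w'$.

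Consider the operators
\[T_\hbar(s_0)\mathbin{\widehat\otimes}1+1\mathbin{\widehat\otimes}T_{\hbar'}(\id),\qquad\hbar\leq\hbar'\leq1.\]
The second summand commutes with functions of $w$ and only increases the square. Hence the proof of Proposition \ref{prop:ind} applies uniformly in $\hbar'$, with $h$ a function of $w$. At $\hbar'=\hbar$ we have the given family. At $\hbar'=1$ the operator $\Theta$ vanishes on $\mathcal H_k\otimes(\ker T_1(\id))^\perp$, and on the complement we have the family on $\R^k$.

For the last statement, deform $s$ linearly to the identity and take $k=0$, where $W=a$.
\end{proof}

\section{Inverting the co-assembly map}

We first turn the geometric hypotheses into finite families of maps to Euclidean spaces. These are then used to convert classes on $P_d$ into cycles of small variation.

\subsection{Frames}
We call $(M,\cF)$ \emph{amenable} if for every $\eps>0$ there are $d$ and a continuous map $\alpha\colon M\to\Prob(M)$ with $\supp\alpha_x\subset R_d[x]$ and $\|\alpha_x-\alpha_y\|\leq\eps$ on $R_1$, in the total variation norm. This holds if the holonomy groupoid is topologically amenable \cite{AR}: push an approximate invariant mean forward along the source map. Pushing forward F\o lner measures shows that it holds for all one-dimensional foliations and for locally free actions of connected amenable Lie groups.

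We distinguish two cases:
\begin{enumerate}
\item[(G)] $(M,\cF)$ is amenable, or $\cO$ embeds coarsely into Hilbert space;
\item[(L)] no leaf has holonomy, and the leaves embed coarsely into Hilbert space with common control functions.
\end{enumerate}

\begin{mdef}
Let $\eps>0$ and $E,E'\subset M\times M$. A \emph{frame of type $(\eps,E,E')$} is a finite family $(\theta_i,\phi_i)_{i\in I}$ as follows. The $\theta_i$ form a partition of unity on $M$, in which zero functions are allowed. The $\phi_i\colon M\to\R^{n_i}$ are continuous with $V(\phi_i)\leq\eps$. Whenever $\theta_i(x)>0$ and $(x,z)\in E'$, the set
\[\{y\in M:|\phi_i(y)-\phi_i(z)|\leq17\}\]
is $E$-small.
\end{mdef}

\begin{prop}\label{prop:frames}
Assume (G) or (L). For each $\eps>0$ there is an integer $r(\eps)$ with the following property. For each $d\geq r(\eps)$ there is an open set $E'\supset R_d$ such that frames of type $(\eps,E,E')$ exist for \emph{all} neighbourhoods $E$ of $R_{r(\eps)}$. In case (G) one can take $E'=M\times M$ and frames with one member.
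\end{prop}

We call such an $E'$ \emph{admissible} for $(\eps,d)$. Smaller open sets containing $R_d$ are admissible too.

\begin{proof}
Coarse embeddings may be taken continuous, by a partition of unity. A continuous map from $M$ to Hilbert space is within $1/2$ of its composite with a finite rank projection, and the projection does not increase $V$.

\emph{Case (G).} After rescaling, it suffices to find for each $\eps$ an $r$ such that, for each neighbourhood $E$ of $R_r$, some continuous $\phi\colon M\to\R^n$ has $V(\phi)\leq\eps$ and $|\phi(x)-\phi(y)|\geq1$ off $E$.

If $\cO$ embeds, scale the embedding so that distances at most $1$ go to distances at most $\eps$. Choose $r$ so that distances above $r$ go to distances above $2$. Restrict to a high slice $\{t\}\times M$, use Lemma \ref{lem:compact}, and project.

In the amenable case take $\alpha$ and $d$ for $\eps^2$, and put $\phi(x)=(\alpha_x(\eta_j)^{1/2})_j$ for a finite partition of unity $(\eta_j)$. Then $V(\phi)\leq\eps$. The unit vectors $\phi(x),\phi(y)$ are orthogonal unless $R_d[x]$ and $R_d[y]$ meet the support of a common $\eta_j$. As the mesh tends to zero, such pairs accumulate only in $R_{2d}$. So $r=2d$ works.

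\emph{Case (L).} Put $\delta=\eps/80$. For a Hilbert space valued map $f$, the kernel $\exp(-\kappa|f(y)-f(y')|^2)$ is positive definite for all $\kappa>0$. Taking $\kappa$ small, we obtain an integer $r_0$ and, on every leaf, a continuous map $\psi$ to the unit sphere of a real Hilbert space such that
\[|\psi(y)-\psi(y')|\leq\delta\ \text{ on }R_2,\qquad\langle\psi(y),\psi(y')\rangle\leq1/2\ \text{ off }R_{r_0}.\]
Put $r(\eps)=4r_0$ and fix $d$.

Let $x\in M$ lie on the leaf $L$. Choose a compactly supported $\delta/2$-Lipschitz function $\beta\colon L\to[0,1]$ with $\beta=1$ on $R_{d+1}[x]$. Let $N$ be an open ball in $L$ containing the $(r_0+3)$-neighbourhood of $\supp\beta$. Since $L$ has no holonomy, its compact subsets have product neighbourhoods, by Reeb's stability lemma \cite{CC}. So there are an open disc $Z$ about $0$ and an open embedding $j\colon N\times Z\to M$ with $j(y,0)=y$, which maps each $N\times\{\tau\}$ into a leaf and changes leafwise lengths by a factor of at most $2$. Let $\Omega_x$ be the image of the product of the open $(d+1)$-ball about $x$ with $\frac12Z$. It is an open neighbourhood of $R_d[x]$ and does not depend on $E$.

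Given $E$, let $\zeta\colon Z\to\R^n$ consist of the square roots of those members of a fine partition of unity whose supports meet $\frac12Z$. Then $\zeta$ has compact support, $|\zeta|\leq1$, and $|\zeta|=1$ on $\frac12Z$. Put
\[\phi(j(y,\tau))=40\,\beta(y)\,\psi(y)\otimes\zeta(\tau),\]
and extend by zero. A leafwise path of length at most $1$ which starts in $\supp\phi$ stays in one slice $j(N\times\{\tau\})$. Hence $V(\phi)\leq80\delta=\eps$.

Let $z=j(y,\tau)\in\Omega_x$ and $|\phi(z')-\phi(z)|\leq18$. Then $\langle\phi(z),\phi(z')\rangle>40^2/2$. So $z'=j(y',\tau')$ with $(y,y')\in R_{r_0}$, and $|\tau-\tau'|$ is at most the mesh of the partition. The corresponding points $j(y',\tau)$ form an $R_{4r_0}$-small set. If the mesh is small enough, the set of all such $z'$ is therefore $E$-small, for every $z\in\Omega_x$. Projecting to finite dimensions, we get a map $\phi_x$ with the same property for $17$ in place of $18$.

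Since $R_d$ is closed, $R_d[x']\subset\Omega_x$ for $x'$ near $x$. Choose finitely many points $x_i$ and a partition of unity with $R_d[x']\subset\Omega_{x_i}$ for all $x'\in\supp\theta_i$. Let $E'$ be the complement of $\bigcup_i\supp\theta_i\times(M\setminus\Omega_{x_i})$. This set does not depend on $E$, and $(\theta_i,\phi_{x_i})$ is the required frame.
\end{proof}

\subsection{The cycles of a frame}
Let $(\theta_i,\phi_i)_{i\in I}$ be a frame of type $(\eps,E,E')$, with $E$ closed and $E'$ open. Our cycles live on the Euclidean space of pairs
\[w=(\lambda,\xi)\in\R^I\times\bigoplus_i\R^{n_i}.\]
The coordinate $\lambda$ selects a mixture of the maps $\phi_i$, and $\xi$ is a point in the target of this mixture. Let $\bar\lambda$ be the radial retraction of $\lambda$ to the ball of radius $3$, and put
\[\phi_\lambda=(\bar\lambda_i\phi_i)_i,\qquad f_w(y)=|\phi_\lambda(y)-\xi|,\qquad\sigma(\nu)=\bigl(2\,\nu(\theta_i)^{1/2}\bigr)_i\in\R^I.\]
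Then $V(\phi_\lambda)\leq3\eps$, and $|\sigma(\nu)|=2$ for all $\nu\in\Prob(M)$. Let $m_w$ be the probability measure whose density with respect to the volume of $M$ is proportional to
\[(3-f_w)_++\min\{1,(\min f_w-2)_+\}.\]
It depends continuously on $w$, and only through a Lipschitz retraction onto a compact set. If $\min f_w\leq2$, it is supported in $N_w=\{f_w\leq3\}$.

The set $U(E')=\{\nu:(\nu\otimes\nu)(E')>9/16\}$ is open in $\Prob(M)$. Let $\tilde u$ be a continuous map from $\Prob(M)$ to the contractions in $1+D\otimes\K$ such that
\begin{equation}\label{eq:adapted}
\tilde u\text{ is nearly unitary on }P_E,\qquad\tilde u=1\text{ outside }U(E').
\end{equation}
For $\nu\in\Prob(M)$ and $t\in[0,1]$, write $m=(1-t)m_w+t\nu$ and define $c^t_\nu=(s,a)$ by
\[s(w)=\Bigl(\lambda-\sigma(m),\ \xi-\int\phi_\lambda\,d\nu\Bigr),\qquad a(w)=\tilde u(m).\]
This is continuous in $(\nu,t)$. The first component of $s$ forces the mixture to favour those $\phi_i$ which are good near the support of $m$.

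\begin{lem}\label{lem:cycle}
If $\nu\in P_n$ and $3n\eps\leq1$, then $c^t_\nu$ is a cycle.
\end{lem}

\begin{proof}
Let $|s(w)|\leq1$. Then $\bar\lambda=\lambda$, and $f_w\leq1+3n\eps\leq2$ on $\supp\nu$. So $m$ is supported in $N_w$. If $m\notin U(E')$, then $a(w)=1$.

Otherwise there is $z\in N_w$ such that $\{x:(x,z)\in E'\}$ has $m$-measure greater than $9/16$. Let $J$ consist of the $i$ for which $\theta_i$ does not vanish identically on this set. Then $\sum_{J}\sigma_i(m)^2>9/4$. Since $|\lambda-\sigma(m)|\leq1$, it follows that $\sum_J\lambda_i^2>1/4$. For $y,y'\in N_w$ we have
\[\sum_{i\in J}\lambda_i^2\bigl(|\phi_i(y)-\phi_i(z)|^2+|\phi_i(y')-\phi_i(z)|^2\bigr)\leq72 .\]
So for some $i\in J$ the bracket is at most $288<17^2$, and $(y,y')\in E$ by the definition of a frame. Hence $m\in P_E$, and $a(w)$ is nearly unitary.
\end{proof}

The family $z\mapsto c^0_{\delta_z}$ over $M$ has variation at most $3\eps$, since only the term $\phi_\lambda(z)$ depends on $z$.

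\begin{lem}\label{lem:indep}
For fixed $\tilde u$, the index of this family in $\Pi_{3C\eps}(D)$ is the same for all frames of type $(\eps,E,E')$.
\end{lem}

\begin{proof}
Take two frames with disjoint index sets $I$ and $J$. The pairs $((1-t)\theta_i,\phi_i)_{i\in I}$ and $(t\theta_j,\phi_j)_{j\in J}$ together form a path of frames, and give a homotopy of families of cycles. At $t=0$ the frame condition is vacuous for $j\in J$, so we may scale these $\phi_j$ to zero. The $J$-components of $s$ are then just the $J$-coordinates. Setting these coordinates to zero gives the cycles of the first frame, so Lemma \ref{lem:restrict} applies. The end $t=1$ is symmetric.
\end{proof}

\subsection{The inverse maps}
Assume (G) or (L). Let $d\geq r(\eps)$, and let $u$ be a nearly unitary map on $P_d$. Choose $E'$ admissible for $(\eps,d)$, so that $P_d\subset U(E')$. By Dugundji's extension theorem, $u$ extends to a contraction valued map $\tilde u$ on $\Prob(M)$ which equals $1$ outside $U(E')$. By compactness, \eqref{eq:adapted} holds for all sufficiently small closed neighbourhoods $E$ of $R_d$. Choose a frame of type $(\eps,E,E')$ and put
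\[\Lambda_{\eps,d}(u)=\Ind\bigl(z\mapsto c^0_{\delta_z}\bigr)\in\Pi_{3C\eps}(D).\]

\begin{lem}\label{lem:compatible}
This defines a map $\Lambda_{\eps,d}\colon K^1(P_d;D)\to\Pi_{3C\eps}(D)$ which preserves the trivial class. These maps are compatible with increasing $d$ and decreasing $\eps$.
\end{lem}

\begin{proof}
The frame is irrelevant by Lemma \ref{lem:indep}. So is $E$, because a frame for $E_1\cap E_2$ is one for both $E_1$ and $E_2$. A homotopy of $u$ extends to a homotopy between any given extensions, and one small $E$ serves for the whole homotopy. So only the class of $u$ matters.

An extension chosen for $E_1'\cap E_2'$ is allowed for both $E_1'$ and $E_2'$, and a frame for either set is one for the intersection. So $E'$ is irrelevant. If $\tilde u=1$, then $W_\hbar=1$.

Let $d\leq d'$ and let $u$ be given on $P_{d'}$. A set $E'$ and an extension chosen for $d'$ also serve for $d$. A frame for a sufficiently small neighbourhood of $R_d$ serves for both. Thus $\Lambda_{\eps,d'}(u)=\Lambda_{\eps,d}(u|_{P_d})$. Finally, let $\eps'\leq\eps$ and $d\geq r(\eps),r(\eps')$. Choose $E'$ admissible for both, and note that a frame for $\eps'$ is one for $\eps$.
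\end{proof}

\begin{lem}\label{lem:right}
If $3C\eps=\eps_n$ and $d\geq\max(n,r(\eps))$, then $\mu_n\Lambda_{\eps,d}(u)=u|_{P_n}$.
\end{lem}

\begin{proof}
For $\nu\in P_n$ and $z\in\supp\nu$, the cycles $c^0_\nu$ and $c^0_{\delta_z}$ have distance at most $3n\eps$. By Proposition \ref{prop:ind}, the integral $\int I_\hbar(c^0_{\delta_z})\,d\nu(z)$ is within $10^{-3}$ of $I_\hbar(c^0_\nu)$. So the left hand side is the index of the family $c^0$ over $P_n$. By Lemma \ref{lem:cycle} this family is homotopic to $c^1$. The second entry of $c^1_\nu$ is the constant $u(\nu)$, so Lemma \ref{lem:restrict} finishes the proof.
\end{proof}

Lemmas \ref{lem:compatible} and \ref{lem:right} give condition (1) of Proposition \ref{prop:criterion}, in both cases. In case (L) this proves:

\begin{thm}\label{thm:onto}
If no leaf has holonomy and the leaves embed coarsely into Hilbert space with common control functions, then $\mu^*\colon K^*_{FJ}(M/\cF,D)\to K^*(B;D)$ is surjective for every $C^*$-algebra $D$.
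\end{thm}

\begin{thm}\label{thm:iso}
If $(M,\cF)$ is amenable, or if $\cO$ embeds coarsely into Hilbert space, then $\mu^*\colon K^*_{FJ}(M/\cF,D)\to K^*(B;D)$ is bijective for every $C^*$-algebra $D$. In particular $K^*_{FJ}(M/\cF)\cong K^*(B)$ as rings.
\end{thm}

\begin{proof}
It remains to check condition (2) of Proposition \ref{prop:criterion}. Given $n$, let $3C\eps=\eps_n$ and $d=r(\eps)$. Choose $n'\geq d$ with $\eps_{n'}\leq\eps$, and let $v\in\cV_{\eps_{n'}}(D)$.

We compute $\Lambda_{\eps,d}(\mu_{n'}(v)|_{P_d})$ with $E'=M\times M$ and a frame with one member. Then $U(E')=\Prob(M)$, so we may take $\tilde u(\nu)=\int v\,d\nu$. Moreover $\sigma$ is the constant $2$. Hence the first entry of $c^t_{\delta_z}$ does not depend on $t$, and the second is $(1-t)\tilde u(m_w)+tv(z)$. So $z\mapsto c^t_{\delta_z}$ has variation at most $3\eps$ for all $t$. At $t=1$ its index is the class of $v$, by Lemma \ref{lem:restrict}. Thus
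\[\Lambda_{\eps,d}\bigl(\mu_{n'}(v)|_{P_d}\bigr)=[v]\quad\text{in }\Pi_{\eps_n}(D),\]
and this class is trivial if $\mu_{n'}(v)$ is.
\end{proof}

\section{Examples and counterexamples}

We first identify $K^*(B)$ in some familiar situations. Then we show that co-assembly can fail in both directions.

\subsection{Non-positively curved leaves}

\begin{prop}\label{prop:hadamard}
Suppose that, apart from finitely many compact leaves, all leaves are simply connected and non-positively curved. Let $M'$ be obtained from $M$ by collapsing each of those compact leaves to a point. Then $K^*(B)\cong K^*(M')$ as rings, compatibly with the maps to $K^*(M)$.
\end{prop}

\begin{proof}
Let $d$ exceed the diameters of the compact leaves $L_j$. Collapsing each of the contractible sets $\Prob(L_j)\subset P_d$ to a point gives a space $P_d'\supset M'$ with the same $K$-theory as $P_d$.

Let $O$ be the union of the other leaves. The leafwise exponential map is a proper continuous bijection from the closed $d$-disc bundle of $T\cF|_O$ to $R_d\cap(O\times O)$, hence a homeomorphism. A measure $\nu\in P_d$ supported in $O$ has a barycentre $b(\nu)$, the unique point $b$ of its leaf with $\int\exp_b^{-1}d\nu=0$. By convexity of balls, $b(\nu)$ is within $d$ of every point of $\supp\nu$. The defining equation passes to limits, so $b$ is continuous. If $\nu$ approaches $\Prob(L_j)$, then $b(\nu)$ approaches $L_j$, because $R_d$ is closed.

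So $(1-t)\nu+t\delta_{b(\nu)}$ is a deformation retraction of $P_d'$ onto $M'$. The Milnor sequence finishes the proof.
\end{proof}

\begin{example}
For a one-dimensional foliation with finitely many closed leaves, Theorem \ref{thm:iso} gives $K^*_{FJ}(M/\cF)\cong K^*(M')$. For a Kronecker foliation of irrational slope the ring is $K^*(T^2)$. For the torus with two Reeb components in \cite[Figure 1]{Wu1} we have $M'\simeq S^2\vee S^2\vee S^1$, so $K^0_{FJ}\cong\Z^3$ and $K^1_{FJ}\cong\Z$.
\end{example}

\subsection{Foliations with a spectral gap}
Let $\Gamma=\langle\gamma_1,\gamma_2\rangle\subset\SU$ be a free subgroup of rank two whose matrices have algebraic entries. By Bourgain and Gamburd \cite{BG} there is a constant $c$ with
\begin{equation}\label{eq:gap}
\Bigl\|f-\int f\Bigr\|_2^2\leq c\sum_{i=1,2}\|f(\gamma_i\,\cdot)-f\|_2^2\qquad\text{for all }f\in L^2(\SU).
\end{equation}
The same inequality then holds for Hilbert space valued $f$. Since $\Gamma$ is free, there is a smooth path of homomorphisms $\rho_r\colon\Gamma\to\SU$ from the trivial one $\rho_0$ to the inclusion $\rho_1$.

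Let $\hat\Sigma$ be a connected $\Gamma$-covering of the closed surface $\Sigma$ of genus two. For a closed $\SU$-manifold $X$ put $M=(\hat\Sigma\times X)/\Gamma$, foliated by the images of the sets $\hat\Sigma\times\{x\}$. This is a Riemannian foliation. We regard $X$ as a fibre of $M\to\Sigma$. Free orbits give leaves $\hat\Sigma$ without holonomy, which are quasi-isometric to a tree. Fixed points give leaves $\Sigma$.

The projection $q\colon M\to X/\SU$ is constant on leaves, so it extends to $q_B\colon B\to X/\SU$. By Lemma \ref{lem:compact}, pulling functions back gives a map $q^*\colon K^*(X/\SU)\to K^*_{FJ}(M/\cF)$. Clearly $\mu^*q^*=q_B^*$.

\begin{lem}\label{lem:average}
There is a homomorphism $\av\colon K^*_{FJ}(M/\cF)\to K^*(X/\SU)$ with $\av\circ q^*=\id$, such that $\av(x)$ and $p^*x$ have the same restriction to the fixed point set of $\SU$ in $X$.
\end{lem}

\begin{proof}
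For $g\in\cbar(\C)$ and $y\in X$ put $\bar g_t(y)=\int_{\SU}g_t(ky)\,dk$. For $\xi,\eta\in\ell^2$,
\[\bigl\langle(\overline{gh}_t-\bar g_t\bar h_t)(y)\xi,\eta\bigr\rangle=\int\bigl\langle(h_t(ky)-\bar h_t(y))\xi,\ (g_t(ky)-\bar g_t(y))^*\eta\bigr\rangle\,dk .\]
The points $ky$ and $\gamma_iky$ have bounded leafwise distance. By \eqref{eq:gap} and the Cauchy--Schwarz inequality, $\|\overline{gh}_t-\bar g_t\bar h_t\|$ is at most a constant times $V(g_t)V(h_t)$. So $g\mapsto\bar g_t$ is an asymptotic morphism to $C(X/\SU)\otimes\K$. It fixes functions pulled back from $X/\SU$, and $\bar g_t=g_t$ at fixed points.
\end{proof}

\begin{lem}\label{lem:flat}
On any foliation, let $F$ be a hermitian vector bundle with a leafwise flat unitary connection whose monodromy along every leafwise loop is trivial. Then $F$ extends to a vector bundle on $B$, whose fibre at $(\nu,t)$ is the space of parallel sections over the leaf carrying $\nu$. A one-parameter family of such bundles extends to a bundle on $B\times[0,1]$.
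\end{lem}

\begin{proof}
Parallel transport $\tau_{x,y}\colon F_y\to F_x$ is well defined. It is continuous on each $R_d$, because leafwise paths of bounded length subconverge. Let $e$ be a local orthonormal frame of $F$, and let $f\geq0$ be a continuous function with small support in its domain. For $\nu\in P_d$ with $\nu(f)>0$ put
\[e_\nu(x)=\nu(f)^{-1}\int f(y)\,\tau_{x,y}e(y)\,d\nu(y).\]
This tuple is parallel. By continuity of $\tau$ at the diagonal, it is close to $e(x)$ for $x\in\supp\nu\cap\supp f$, so it is a basis. Inner products between two such bases are double integrals over $R_d$ and are continuous in $\nu$. Hence these bases are local trivialisations. The argument is the same with a parameter.
\end{proof}

\begin{thm}\label{thm:counter}
Identify $\SU$ with the unit quaternions.
\begin{enumerate}
\item Let $X=S^7\subset\HH^2$, with the action by left multiplication. Then $\cF$ has no holonomy, and the kernel of $\mu^*$ contains an element of infinite order.
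\item Let $X=\HH P^2$, the space of right lines in $\HH^3$, with $k[x:y:z]=[x:y:kz]$. Then some vector bundle $F\to M$ extends to $B$, although no non-zero multiple of $[F]$ lies in the image of $p^*$. In particular $\mu^*$ is not surjective, even rationally.
\end{enumerate}
In both cases every leaf is $\hat\Sigma$ or $\Sigma$.
\end{thm}

\begin{proof}
(1) The action is free with quotient $S^4$. Let $J=S^7\times_{\SU}\C^2$ be the Hopf bundle. The class $\beta=[J]-2\in K^0(S^4)$ has infinite order, and by Lemma \ref{lem:average} so has $q^*\beta\in K^0_{FJ}(M/\cF)$.

Let $F_r=(\hat\Sigma\times X\times\C^2)/\Gamma$, where $\Gamma$ acts on $\C^2$ by $\rho_r$. These bundles are leafwise flat. They have trivial leafwise monodromy because $\Gamma$ acts freely on $X$. By Lemma \ref{lem:flat} the extensions of $F_0$ and $F_1$ to $B$ are isomorphic. The first is trivial and the second is $q_B^*J$. Hence $\mu^*q^*\beta=q_B^*\beta=0$.

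(2) The fixed point set consists of $\HH P^1=\{z=0\}$ and the point $o=[0:0:1]$. The action is free elsewhere. An orbit other than $o$ is determined by $[x:y]$ and $|z|/|(x,y,z)|$. So $X/\SU$ is the cone over $\HH P^1$ with apex $o$, and is contractible. By Lemma \ref{lem:average}, every class in $p^*K^0_{FJ}(M/\cF)$ restricts on $\HH P^1$ to a multiple of $1$.

Let $H\to X$ be the tautological bundle, with complex structure given by right multiplication. It is equivariant, and the action on $H|_{\HH P^1}$ is trivial. Over $X\setminus\HH P^1$ the last coordinate, suitably normalised, identifies $H$ unitarily with the product bundle with fibre $\HH=\C^2$, on which $\Gamma$ acts by $\rho_1$.

Choose a smooth invariant function $r\colon X\to[0,1]$ with $r(o)=0$ and $r=1$ near $\HH P^1$. Change the action of $\Gamma$ on this product bundle to
\[\gamma(\ell,\xi)=(\gamma\ell,\ \rho_{r(\ell)}(\gamma)\xi).\]
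This is an action because $r$ is invariant, and it agrees with the old one near $\HH P^1$. Now every stabiliser acts trivially on its fibre. So $F=(\hat\Sigma\times H)/\Gamma$ is leafwise flat with trivial leafwise monodromy, and it extends to $B$ by Lemma \ref{lem:flat}.

On the other hand, $F|_{\HH P^1}$ is the tautological bundle of $\HH P^1=S^4$, whose reduced class has infinite order. So no non-zero multiple of $[F]$ lies in the image of $p^*$.
\end{proof}

\section{The module structure and twisted operators}

We return to arbitrary foliations. The construction of the module follows \cite[Section 9]{Wu1}. What changes is the commutator estimate, and the use of the tangent groupoid for the index formula.

\begin{mdef}
A separable $C^*$-algebra $A$ with a unital homomorphism from $C(M)$ to its multiplier algebra is \emph{leafwise} if $[g_t,a\otimes1]\to0$ in $A\otimes D$ for all $C^*$-algebras $D$, all $a\in A$, and all bounded continuous paths $g_t\in C(M)\otimes D$ with $V(g_t)\to0$.
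\end{mdef}

Quotients of leafwise algebras are leafwise.

\begin{lem}\label{lem:module}
If $A$ is leafwise, then $K_*(A)$ is a unital graded module over $K^*_{FJ}(M/\cF)$. Homomorphisms which respect the actions of $C(M)$ induce module maps. If $A=C_0(Y)$ for a space $Y$ over $M$, then $x$ acts as multiplication by the pullback of $p^*x$.
\end{lem}

\begin{proof}
The formula $g\otimes a\mapsto g_t(a\otimes1)$ defines an asymptotic morphism from $\cbar(\C)\otimes A$ to $A\otimes\K$. Composing the induced map with the exterior product gives the multiplication. It is natural in $A$, and a constant rank one projection acts as the identity.

For associativity, restrict to separable subalgebras of $\cbar(\C)$. The two iterated products are induced by $(g_t\otimes h_t)a$ and by $(g_{\rho(t)}\otimes h_t)a$, for a sufficiently fast growing $\rho$. They are joined by $(g_{(1-r)t+r\rho(t)}\otimes h_t)a$, $r\in[0,1]$. This is a homotopy of asymptotic morphisms, by the leafwise property with coefficients in $\K[0,1]$.

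For commutative $A$, the formula $g_{rt}(a\otimes1)$ is a homotopy to the homomorphism $g_0(a\otimes1)$, which gives the last claim.
\end{proof}

\begin{lem}\label{lem:groupoid}
Let $\cG\rightrightarrows Y$ be a second countable Lie groupoid, not necessarily Hausdorff, and let $\varpi\colon Y\to M$ be continuous. Suppose that $(\varpi\circ r,\varpi\circ s)$ maps each compact subset of $\cG$ into some $R_d$. Then the full algebra $C^*(\cG)$ is leafwise.
\end{lem}

\begin{proof}
We may assume that $D$ is separable. Then $C^*(\cG)\otimes D$ is the full crossed product of $C_0(Y)\otimes D$ by the trivial action. By Renault's disintegration theorem its norm is dominated by the $I$-norm, which is the supremum of the $L^1$-norms over all source and range fibres. See \cite{MW}, which includes the non-Hausdorff case.

Let $f$ be continuous and compactly supported in a chart of $\cG$. The commutator $[g_t,f\otimes1]$ is the $D$-valued function
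\[\gamma\mapsto\bigl(g_t(\varpi r\gamma)-g_t(\varpi s\gamma)\bigr)f(\gamma).\]
Its $I$-norm is at most $dV(g_t)\|f\|_I$, with $d$ depending only on $\supp f$. This tends to zero, and such $f$ span a dense subspace.
\end{proof}

\begin{thm}\label{thm:module}
Let $G$ be the holonomy or the monodromy groupoid of $(M,\cF)$, and let $A$ be a quotient of the full algebra $C^*(G)$. Then $K_*(A)$ is a module over $K^*_{FJ}(M/\cF)$, and quotient maps induce module maps. The analytic index $\ind\colon K^*(T^*\cF)\to K_*(A)$ satisfies
\[\ind(p^*x\cdot\sigma)=x\cdot\ind(\sigma)\]
for all $x$ and $\sigma$. For $A=C^*_r(M,\cF)$ the module is that of \cite{Wu1}.
\end{thm}

\begin{proof}
Each element of $G$ has a neighbourhood represented by paths of bounded length. So Lemmas \ref{lem:groupoid} and \ref{lem:module} apply to $G$ and give the module. In the reduced case the asymptotic morphism is the one used in \cite{Wu1}.

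The lemmas also apply to the tangent groupoid
\[G_T=T\cF\times\{0\}\ \sqcup\ G\times(0,1]\ \rightrightarrows\ M\times[0,1],\]
because it maps continuously to $G$. The evaluations
\[C_0(T^*\cF)\xleftarrow{\ \mathrm{ev}_0\ }C^*(G_T)\xrightarrow{\ \mathrm{ev}_1\ }C^*(G)\longrightarrow A\]
respect the actions of $C(M)$ and hence induce module maps. The kernel of $\mathrm{ev}_0$ is contractible, and the analytic index is induced by $(\mathrm{ev}_1)_*(\mathrm{ev}_0)_*^{-1}$ \cite{Co,MP}. The last part of Lemma \ref{lem:module} identifies the action on $K^*(T^*\cF)$.
\end{proof}

The algebras of compact operators on the Hilbert modules in \cite{Wu1} are corners of matrix algebras over $C^*_r(M,\cF)$, cut out by projections over $C(M)$. So they are leafwise. This answers the question on maximal tensor products in \cite[Section 9]{Wu1} affirmatively.

\begin{cor}
Let $A$ be as in Theorem \ref{thm:module}. Let $\cD$ be a longitudinally elliptic operator, either graded or ungraded and self-adjoint, and let $F\to M$ be a vector bundle.
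\begin{enumerate}
\item If $[F]=p^*x$, then $\ind(\cD_F)=x\cdot\ind(\cD)$ in $K_*(A)$.
\item If $T\cF$ is spin$^c$, of any rank, then $p_!\circ p^*$ is multiplication by the index of the longitudinal Dirac operator.
\item Assume (G) or (L). Then $[F]$ lies in the image of $p^*$ if and only if it is the restriction of a class in $K^0(B)$. For such $F$, the vanishing of $\ind(\cD)$ implies that of $\ind(\cD_F)$.
\item Assume (G) or (L), and that all leaves are simply connected and non-positively curved. Then (1) applies to every $F$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the symbol class of $\cD_F$ is $[F]$ times that of $\cD$. For (2), we have $p_!(y)=\ind(y\cdot\sigma)$, where the Thom class $\sigma$ is the symbol class of the Dirac operator. Part (3) follows from Theorems \ref{thm:onto} and \ref{thm:iso}, since $p^*$ is $\mu^*$ followed by restriction to $M$. Part (4) follows from (3) and Proposition \ref{prop:hadamard}.
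\end{proof}

\end{document}
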